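\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\spt}{\overline{\mathrm{spt}}}
\newcommand{\SB}{\overline{S}}
\newcommand{\RB}{\overline{R}}
\newcommand{\CB}{\overline{C}}
\newcommand{\pb}{\overline{p}}
\newcommand{\Z}{\mathbb{Z}}
\allowdisplaybreaks

\title{All Equidistributions of the SPT-Crank for Overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P83, 11P82, 05A17}
\keywords{Overpartitions; smallest parts function; spt-crank; Appell--Lerch sums; class numbers.}

\begin{document}

\begin{abstract}
Garvan and Jennings-Shaffer defined an spt-crank on marked overpartitions and showed that it is equidistributed modulo $3$ or $5$ along certain arithmetic progressions. We find every pair $(t,n)$ for which it is equidistributed modulo $t$ on the marked overpartitions of $n$, and we do the same when the smallest part is required to be odd or to be even. Besides the known cases there is one new progression, with modulus $2$ or $4$, and there are eighteen sporadic cases. No modulus $t\ge6$ occurs. The proofs use Hurwitz class numbers, a positivity property of Appell--Lerch sums, and an explicit form of the circle method.
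\end{abstract}

\maketitle

\section{Introduction}

Andrews \cite{A} introduced the function $\mathrm{spt}(n)$, which counts smallest parts in the partitions of $n$, and found congruences for it modulo $5$, $7$ and $13$. The first two were explained by the spt-crank of Andrews, Garvan, and Liang \cite{AGL}, which Chen, Ji, and Zang \cite{CJZ} carried over to marked partitions. Bringmann, Lovejoy, and Osburn \cite{BLO} found congruences of the same kind for overpartitions, that is, partitions in which the first occurrence of each part may be overlined.

A \emph{marked overpartition} of $n$ is an overpartition of $n$ whose smallest part is not overlined, together with a choice of one occurrence of that part. Let $\mathcal M_0(n)$ be the set of these. Let $\mathcal M_1(n)$ and $\mathcal M_2(n)$ be the subsets with smallest part odd and even, and put $\spt_X(n)=\#\mathcal M_X(n)$. The only empty sets with $n\ge1$ are $\mathcal M_2(1)$ and $\mathcal M_2(3)$. Garvan and Jennings-Shaffer \cite{GJS} defined an integer valued statistic on marked overpartitions, the spt-crank. We call $\mathcal M_X(n)$ \emph{equidistributed modulo $t$} if the spt-crank lies in each residue class modulo $t$ equally often on this set. Their main theorem contains the following.

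\begin{theorem}[\cite{GJS}]\label{thm:GJS}
The sets $\mathcal M_0(3n)$, $\mathcal M_1(3n)$, $\mathcal M_2(3n)$, and $\mathcal M_2(3n+1)$ are equidistributed modulo $3$. The sets $\mathcal M_1(5n)$ and $\mathcal M_2(5n+3)$ are equidistributed modulo $5$.
\end{theorem}

Their theorem also shows that modulo $4$ the classes fall into two pairs of equal or nearly equal size, without comparing one pair with the other. We determine all cases of equidistribution, with no restriction on $t$ or $n$.

\begin{theorem}\label{thm:main}
Let $t\ge2$ and $n\ge1$.
\begin{enumerate}
\item[(i)] $\mathcal M_0(n)$ is equidistributed modulo $t$ if and only if
\begin{itemize}
\item $t=3$, and $3\mid n$ or $n=2$; or
\item $t=5$ and $n\in\{8,10,15,30\}$.
\end{itemize}
\item[(ii)] $\mathcal M_1(n)$ is equidistributed modulo $t$ if and only if
\begin{itemize}
\item $t=3$ and $3\mid n$; or
\item $t=5$, and $5\mid n$ or $n\in\{4,8,9,24\}$.
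\end{itemize}
\item[(iii)] For $n\ne1,3$, $\mathcal M_2(n)$ is equidistributed modulo $t$ if and only if
\begin{itemize}
\item $t\in\{2,4\}$ and $n\equiv3\pmod 8$; or
\item $t=3$, and $n\equiv0,1\pmod3$ or $n\in\{8,14,26,35,62\}$; or
\item $t=5$, and $n\equiv3\pmod5$ or $n\in\{10,11,15,30\}$.
\end{itemize}
\end{enumerate}
\end{theorem}

In particular the spt-crank explains the congruence $\spt_2(8n+3)\equiv0\pmod4$. Congruences for $\spt_2(n)$ modulo $4$ have been studied by Jin, Liu, and Xia and by da Silva (see \cite{dS}), and we claim no novelty for the congruence itself.

\begin{example}[$n=11$]
The set $\mathcal M_2(11)$ has $40$ elements. The spt-crank takes each of the values $0,\pm1,\pm2,\pm3,\pm4$ exactly $8,7,5,3,1$ times, respectively. So there are four classes of size $10$ modulo $4$, and five classes of size $8$ modulo $5$. Neither fact is covered by Theorem \ref{thm:GJS}.
\end{example}

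The closest earlier work concerns the rank of an overpartition. Lovejoy and Osburn \cite{LO} found its dissections modulo $3$ and $5$, and Bringmann and Lovejoy \cite{BL} related its parity to class numbers. We use both results. The rank modulo $6$ was studied by Ji, Zhang, and Zhao \cite{JZZ} and by Wei and Zhang \cite{WZ}. Ciolan \cite{C1,C2} used the circle method to order the rank classes for a fixed modulus and large $n$, and Jang and Kim \cite{JK} applied Wright's version of that method to other spt-crank-type functions. For Theorem \ref{thm:main} we need an estimate that is uniform in the modulus and already effective at $n=40$.

\section{Statement of Results and Preliminaries}

We use the standard product notation, together with
\begin{gather*}
J_m=(q^m;q^m)_\infty,\qquad j(y;q)=(y,q/y,q;q)_\infty,\qquad [a]_M=(q^a,q^{M-a};q^M)_\infty,\\
\phi(q)=\sum_{n\in\Z}q^{n^2},\qquad\psi(q)=\sum_{n\ge0}q^{n(n+1)/2},\qquad\zeta_t=e^{2\pi i/t},\qquad x=z+z^{-1}.
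\end{gather*}
Let $N_X(m,n)$ be the number of elements of $\mathcal M_X(n)$ with spt-crank $m$. Let $N_X(k,t,n)$ be the number with spt-crank congruent to $k$ modulo $t$, and set $s_X(z,n)=\sum_mN_X(m,n)z^m$. All we need of the definition of the spt-crank is its generating function \cite{GJS},
\[
\SB_X(z,q):=\sum_{n\ge1}s_X(z,n)q^n=\sum_{\nu}\frac{q^\nu(q^{2\nu+2};q^2)_\infty}{(zq^\nu,z^{-1}q^\nu;q)_\infty},
\]
where $\nu$ runs over all, odd, or even positive integers for $X=0,1,2$. Thus $\SB_0=\SB_1+\SB_2$. It is shown in \cite{GJS} that
\begin{equation}\label{eq:RCE}
(2-x)\SB_1=\tfrac12(\RB-E),\qquad(2-x)\SB_2=\tfrac12(\RB+E)-\CB,
\end{equation}
where
\begin{align*}
\RB(z)&=\frac{2-x}{\phi(-q)}\sum_{\ell\in\Z}\frac{(-1)^\ell q^{\ell^2}}{q^\ell+q^{-\ell}-x},\\
\CB(z)&=\frac{2-x}{\phi(-q)}\sum_{\ell\in\Z}\frac{(-1)^\ell q^{\ell(\ell+1)/2}}{q^\ell+q^{-\ell}-x}=\frac{J_2}{(zq,q/z;q)_\infty},\\
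E(z)&=\frac{2-x}{\phi(-q)}\sum_{\ell\in\Z}\frac{(-1)^\ell}{q^\ell+q^{-\ell}-x}=\phi(-q)\frac{(-zq,-q/z;q)_\infty}{(zq,q/z;q)_\infty}.
\end{align*}
Here $\RB$ and $\CB$ generate the rank and the residual crank of overpartitions. The product for $E$ is a case of Ramanujan's ${}_1\psi_1$ sum. It follows that, for $X=1,2$,
\begin{equation}\label{eq:Lambert}
\phi(-q)\SB_X(z,q)=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}g_X(\ell)}{q^\ell+q^{-\ell}-x}
=\sum_{\ell,k\ge1}(-1)^{\ell-1}g_X(\ell)\,\frac{z^k-z^{-k}}{z-z^{-1}}\,q^{\ell k},
\end{equation}
where
\[
g_1(\ell)=1-q^{\ell^2},\qquad g_2(\ell)=-(1-q^{\ell(\ell-1)/2})(1-q^{\ell(\ell+1)/2}).
\]

The set $\mathcal M_X(n)$ is equidistributed modulo $t$ exactly when $s_X(z,n)$ vanishes at every $t$-th root of unity $z\ne1$. For prime $t$ it suffices that $s_X(\zeta_t,n)=0$. We will prove the following six theorems, in which $n\ge1$.

Let $H(n)$ be the Hurwitz class number and let $r(n)$ be the number of representations of $n$ as a sum of three squares. Let $\delta(n)$ be $1$ if $n$ is a square and $0$ otherwise.

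\begin{theorem}\label{thm:2}
We have
\[
(-1)^ns_1(-1,n)=-2H(n)-\frac{r(n)}6,\qquad(-1)^ns_2(-1,n)=\frac{r(n)}{12}-2H(n)-\frac{\delta(n)}2.
\]
Moreover $s_X(-1,n)=0$ if and only if $X=2$ and either $n=1$ or $n\equiv3\pmod8$.
\end{theorem}

\begin{theorem}\label{thm:3}
For nonempty $\mathcal M_X(n)$, $s_X(\zeta_3,n)=0$ in exactly the cases listed for $t=3$ in Theorem \ref{thm:main}.
\end{theorem}

\begin{theorem}\label{thm:5}
For nonempty $\mathcal M_X(n)$, $s_X(\zeta_5,n)=0$ in exactly the cases listed for $t=5$ in Theorem \ref{thm:main}.
\end{theorem}

\begin{theorem}\label{thm:6}
If $n\ne1,3$, then $s_2(\zeta_6,n)>0$.
\end{theorem}

\begin{theorem}\label{thm:large}
We have $s_X(e^{i\theta},n)>0$ if $n\ge40$ and $2\pi/15\le\theta\le\pi/4$, and also if $n\ge64$ and $\theta=2\pi/7$.
\end{theorem}

\begin{theorem}\label{thm:small}
A nonempty set $\mathcal M_X(n)$ is not equidistributed modulo $t$ if $t=7$ and $n\le63$, or if $t\ge8$ and $n\le39$.
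\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:2}, \ref{thm:3}, and \ref{thm:5} settle $t=2,3,5$. For $t=4$ and $t=6$, Theorem \ref{thm:2} forces $X=2$ and $n\equiv3\pmod8$. By \cite{GJS},
\[
\SB_2(\pm i,q)=\sum_{k\ge1}q^{4k^2}-\sum_{k\ge1}(-1)^kq^{2k^2}.
\]
So $s_2(\pm i,n)=0$ for such $n$, and equidistribution modulo $4$ does hold. Theorem \ref{thm:6} rules out $t=6$. Theorems \ref{thm:large} and \ref{thm:small} rule out $t=7$. They also rule out $t\ge8$, because $\theta=2\pi\lfloor t/8\rfloor/t$ lies in $[2\pi/15,\pi/4]$.
\end{proof}

We will use the functions
\[
m(y,q,z)=\frac1{j(z;q)}\sum_{n\in\Z}\frac{(-1)^nq^{n(n-1)/2}z^n}{1-q^{n-1}yz},\qquad
h(y;q)=\frac1{\phi(-q)}\sum_{n\in\Z}\frac{(-1)^nq^{n^2+n}}{1-yq^n},
\]
and the following known identities. The first two are in \cite[Section 4]{LO2} and the last two are in \cite{HM}. We abbreviate $j(a;q)j(b;q)\cdots$ as $j(a,b,\dots;q)$.
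\begin{gather}
h(y;q)=-y^{-1}m(y^{-2}q,q^2,y),\label{eq:hm}\\
h(y;q)+h(-y;q)=\frac{2J_2^4}{J_1^2\,j(y^2;q^2)},\label{eq:hh}\\
m(y,q,z_1)-m(y,q,z_0)=\frac{z_0J_1^3\,j(z_1/z_0,yz_0z_1;q)}{j(z_0,z_1,yz_0,yz_1;q)},\label{eq:change}\\
j(AC,A/C,BD,B/D;q)=j(AD,A/D,BC,B/C;q)+\tfrac BC\,j(AB,A/B,CD,C/D;q).\label{eq:Riemann}
\end{gather}

Section 3 contains the proof of Theorem \ref{thm:2}. In Section 4 we prove Theorems \ref{thm:3}--\ref{thm:6} by writing each component of a dissection in a form whose sign is evident. Sections 5 and 6 treat $t\ge7$, and Section 7 has some closing remarks.

\section{Class Numbers}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The products give $\CB(-1)=\phi(-q)$ and $E(-1)=\phi(-q)^3$. By \cite[Theorem 1.1]{BL}, the coefficient of $q^n$ in $\RB(-1)$ is $(-1)^n(-16H(n)-r(n)/3)$. The two formulas now follow from \eqref{eq:RCE}.

We use Gauss's theorem in the form $r(n)=12H(4n)-24H(n)$, together with $r(4n)=r(n)$, $r(8n+3)=24H(8n+3)$, and $r(8n+7)=0$. Recall that $H(n)>0$ if $n\equiv0,3\pmod4$ and $H(n)=0$ otherwise. So one of $H(n)$ and $r(n)$ is always positive. Hence $(-1)^ns_1(-1,n)$ is negative, and so is
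\[
(-1)^ns_0(-1,n)=-4H(n)-r(n)/12-\delta(n)/2.
\]
For $X=2$ we obtain
\[
(-1)^ns_2(-1,n)=\begin{cases}
H(4n)-\delta(n)/2&n\equiv1,2\pmod4,\\
0&n\equiv3\pmod8,\\
-2H(n)&n\equiv7\pmod8,\\
-H(n)-2H(n/4)-\delta(n)/2&n\equiv0\pmod4.
\end{cases}
\]
The last two expressions are negative. In the first, $H(4)=1/2$, while for $n>1$ the form $u^2+nv^2$ shows that $H(4n)\ge1$.
\end{proof}

\section{Dissections}

We write $f\succeq g$ if $f-g$ has nonnegative coefficients. For integers $0<a,b<M$ put
\[
\mu_M(a,b)=-m(q^{M-a-b},q^M,q^a).
\]

\begin{lemma}\label{lem:pos}
For integers $0<a,b<M$ we have
\begin{align}
\frac{J_M}{[a]_M}&\succeq\frac1{(q^a;q^M)_\infty}+q^{M-a},\label{eq:pos1}\\
\mu_M(a,b)&\succeq\frac1{1-q^a}\left(\frac{q^a}{1-q^{M-b}}+\frac{q^b}{1-q^b}\right),\label{eq:pos2}\\
h(q^a;q^M)&\succeq\frac1{(1-q^a)(1-q^{M-a})}.\label{eq:pos3}
\end{align}
\end{lemma}

\begin{proof}
As observed by Berkovich and Garvan \cite{BG}, the $q$-binomial theorem gives
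\[
\frac{J_M}{[a]_M}=\sum_{k\ge0}\frac{q^{(M-a)k}}{(q^{a+Mk};q^M)_\infty(q^M;q^M)_k},
\]
and \eqref{eq:pos1} follows. Expanding the geometric series in the definition of $m$, we find that
\[
\mu_M(a,b)=\frac1{j(q^a;q^M)}\sum_{k,i\ge0}(-1)^k\bigl(q^{e(k,i)}+q^{f(k,i)}\bigr),
\]
where
\[
e(k,i)=M\tbinom{k+1}2+a(k+1)+i(Mk+M-b),\qquad f(k,i)=M\tbinom{k+1}2-ak+(i+1)(Mk+b).
\]
Each of the differences
\[
e(k+1,i)-e(k,i)=M(k+i+1)+a,\qquad f(k+1,i)-f(k,i)=M(k+i+2)-a
\]
is a number $d>M$ for which $1-q^d$ is a factor of the product $j(q^a;q^M)$. So $(1-q^d)/j(q^a;q^M)\succeq1/(1-q^a)$. We pair each even $k$ with $k+1$ and keep only the pairs with $k=0$. This gives \eqref{eq:pos2}. Finally, \eqref{eq:hm} says that $h(q^a;q^M)=q^{-a}\mu_{2M}(a,M+a)$, which gives \eqref{eq:pos3}.
\end{proof}

By the $d$-th component of the $t$-dissection of $\sum a(n)q^n$ we mean $\sum a(tn+d)q^n$.

\begin{proof}[Proof of Theorem \ref{thm:5}]
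Here $z=\zeta_5$, so $x$ is irrational and $3x-1=x(2-x)$. Write $[a]=[a]_{10}$ and $G_a=h(q^a;q^5)$, and set
\begin{gather*}
P_1=\frac{J_{10}[4]}{[2]^2[3]},\qquad P_2=\frac{J_{10}}{[1][4]},\qquad P_3=\frac{J_{10}}{[2][3]},\qquad P_4=\frac{J_{10}[2]}{[1][4]^2},\\
U=\frac{J_5^2[4]}{J_{10}[2]^2[3]^2},\qquad U'=\frac{J_{10}}{[1][2]},\qquad V=\frac{qJ_{10}}{[3][4]}.
\end{gather*}
The first row of the following table is \cite[Theorem 1.2]{LO}. The next two rows are from \cite{GJS}, and the last two follow by \eqref{eq:RCE}.
\[
\begin{array}{c|ccccc}
d&0&1&2&3&4\\\hline
\RB&U+2xV&2P_1+(4-2x)qG_2&2xP_2&(2-2x)P_3&(2-4x)P_4+(6x-2)G_1\\
\CB&U'-xV&xP_1&-P_2&-xP_3&-P_4\\
E&U+2xV&(2x-2)P_1&(2-4x)P_2&-2P_3&2xP_4\\\hline
\SB_1&0&P_1+qG_2&xP_2&P_3&x(G_1-P_4)\\
\SB_2&\frac{U-U'+3xV}{2-x}&qG_2&P_2&0&P_4+xG_1
\end{array}
\]
We go through the columns, applying Lemma \ref{lem:pos} in each.

For $d=0$ we have $V\succeq q/((1-q^3)(1-q^4))$. So the coefficient of $q^N$ in $V$ is positive for $N\ge1$, except possibly at $N=2,3,6$. Direct expansion shows that $V$ and $U'-U$ are both $q+q^4+q^5+O(q^7)$. Hence for $X=0,2$ the zeros are $n=10,15,30$.

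For $d=1$, \eqref{eq:hm} and \eqref{eq:change} give $P_1+qG_2=q^{-1}\mu_{10}(1,8)\succeq1/(1-q)$. Also $G_2\succeq1/((1-q^2)(1-q^3))$, and $G_2$ has no term in $q^1$. So the only zeros are $n=1,11$ for $X=2$.

For $d=2$ we have $P_2=(-q^5;q^5)_\infty J_5/[1]_5\succeq1/(1-q)$, and there are no zeros.

For $d=3$ we have $P_3=(-q^5;q^5)_\infty J_5/[2]_5\succeq1/((1-q^2)(1-q^7))+q^3+q^5$, and $P_3$ has no term in $q^1$. So for $X=0,1$ the only zero is $n=8$.

For $d=4$, \eqref{eq:hm} and \eqref{eq:change} give
\[
G_1-P_4=q^{-1}\mu_{10}(3,4)\succeq\frac{q^2+q^3+q^7}{1-q^3},
\]
and this series begins $q^2+q^3+q^5+\cdots$. So for $X=1$ the zeros are $n=4,9,24$. For $X=0,2$ the coefficient of $x$ is $\succeq G_1\succeq1/(1-q)$, and there are no zeros.
\end{proof}

The modulus $3$ requires a second dissection. It rests on the next lemma, which is of the same type as the Lambert series identities in \cite{LO}.

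\begin{lemma}\label{lem:A}
We have
\[
L(y):=\sum_{n\in\Z}\frac{(-1)^nq^{n^2+n}}{1-yq^{3n}}=-q^2\phi(-q)h(yq^3;q^9)+\frac{J_3^3\,j(-yq^3;q^9)}{j(-q^3;q^9)\,j(y;q^3)}.
\]
\end{lemma}

\begin{proof}
Shifting the index of summation gives
\[
L(yq^9)=-q^6y^2L(y)+q^5y\,\phi(-q),\qquad h(yq^{12};q^9)=-q^6y^2h(yq^3;q^9)-q^3y.
\]
Hence the difference $F(y)$ of the two sides satisfies $F(yq^9)=-q^6y^2F(y)$. Up to this symmetry, its only possible poles are simple poles at $y=q^{-3n}$ with $n=-1,0,1$.

Multiply by $1-yq^{3n}$ and let $y\to q^{-3n}$. Then $L$ gives $(-1)^nq^{n^2+n}$, and the theta quotient gives
\[
(-1)^nq^{3n(n+1)/2}j(-q^{3-3n};q^9)/j(-q^3;q^9).
\]
These agree for $n=-1,0$. For $n=1$ the term with $h$ adds $-q^2\phi(-q)/\phi(-q^9)$ on the right. The two sides again agree, because
\[
\phi(-q)=\phi(-q^9)-2q\,j(q^3;q^{18}),\qquad\frac{j(-1;q^9)}{j(-q^3;q^9)}=\frac{2j(q^3;q^{18})}{\phi(-q^9)}.
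\]
So $F$ is holomorphic for $y\ne0$. Its Laurent coefficients satisfy $f_n=-q^{6-9n}f_{n-2}$, and convergence forces them all to be zero.
\end{proof}

\begin{proposition}\label{prop:K}
We have $h(-q;q^3)=K_0(q^3)-qK_1(q^3)-q^2K_2(q^3)$, where, with $[a]=[a]_{18}$,
\[
K_0=\frac{\mu_{18}(6,11)}{q^2}+\frac{J_{18}}{[1][6]},\qquad
K_1=\frac{\mu_{18}(3,10)}{q}+\frac{J_{18}}{[3][4]},\qquad
K_2=\frac{\mu_{18}(5,6)}{q}+\frac{qJ_{18}}{[6][7]}.
\]
\end{proposition}

\begin{proof}
Use $1/(1+y)=(1-y+y^2)/(1+y^3)$ in the definition of $h(-q;q^3)$. Replace $n$ by $-n$ in the second of the resulting sums, and by $n-1$ in the third. We get $\phi(-q)K_d=q^{-d}L(-q^{a-3})$, where $a=4,2,1$ for $d=0,1,2$.

Put $p_k=(q^k,q^{9-k};q^9)_\infty$ and $\pb_k=(-q^k,-q^{9-k};q^9)_\infty$. Lemma \ref{lem:A} gives
\[
K_d=J_{18}\frac{p_3p_a}{p_1p_2p_4}-q^{2-d}h(-q^a;q^9).
\]
Apply \eqref{eq:hm}, and then use \eqref{eq:change} to move the last argument of $m$ from $-q^a$ to $q^c$, where $c=6,3,5$ for $d=0,1,2$. The result is
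\[
K_d=q^{2-d-a}\mu_{18}(c,9+2a-c)+J_{18}\left(\frac{p_3p_a}{p_1p_2p_4}-\frac{q^{2-d}\,\pb_{c-a}}{\pb_a\,[c]\,[9-2a+c]}\right).
\]
Since $[2k]=p_k\pb_k$ and $[k][9-k]=p_k$, the three claimed formulas are equivalent to
\begin{align*}
p_3^2\pb_3\pb_4&=p_2p_4\pb_4^{\,2}+q^2p_1^2\pb_1\pb_2,\\
p_2p_3\pb_2\pb_4&=p_1p_4\pb_3\pb_4+qp_1p_2\pb_1\pb_3,\\
p_3^2\pb_1\pb_3&=qp_1p_4\pb_1^{\,2}+p_2^2\pb_2\pb_4.
\end{align*}
These are \eqref{eq:Riemann} in base $q^9$, with $(A,B,C,D)$ equal to $(-q^4,q^3,q,1)$, $(-q^{7/2},q^{5/2},q^{3/2},q^{1/2})$, and $(q^3,-q,1,q^2)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Here $z=\zeta_3$ and $2-x=3$. Put
\[
W=\frac{J_2J_3^4}{J_1^2J_6^2},\qquad Q=\frac{J_3J_6}{J_1},\qquad P=\frac{J_6^4}{J_2J_3^2},\qquad G=h(q;q^3).
\]
By \cite[Theorem 1.1]{LO}, \cite{GJS}, and \eqref{eq:RCE}, the components are as follows.
\[
\begin{array}{c|ccc|ccc}
d&\RB&\CB&E&\SB_0&\SB_1&\SB_2\\\hline
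0&W&W&W&0&0&0\\
1&2Q&-Q&-4Q&Q&Q&0\\
2&4P-6G&-2P&4P&2P-2G&-G&2P-G
\end{array}
\]
By Lemma \ref{lem:pos}, both $Q=(-q^3;q^3)_\infty J_3/[1]_3$ and $G$ are $\succeq1/(1-q)$. By \eqref{eq:hm} and \eqref{eq:change},
\[
G-P=q^{-1}\mu_6(2,3)\succeq\frac{q+q^2}{1-q^2},
\]
and $G-P$ has no constant term. This settles $X=0$ and $X=1$.

By \eqref{eq:hh} we have $2P-G=h(-q;q^3)$. So $s_2(\zeta_3,9N+3d+2)$ is, up to sign, the coefficient of $q^N$ in $K_d$. Proposition \ref{prop:K} and Lemma \ref{lem:pos} give
\begin{gather*}
K_0\succeq\frac1{1-q},\qquad K_1\succeq\frac{q^2}{1-q^3}+\frac1{(1-q^3)(1-q^4)},\\
K_2\succeq\frac1{1-q^5}\left(q^4+\frac{q^5}{1-q^6}\right)+\frac q{(1-q^6)(1-q^7)(1-q^{11})}.
\end{gather*}
The bound for $K_1$ is positive for all $N\ne1$. The first part of the bound for $K_2$ misses only $N=0,1,2,3,6,7,8,12,13,18$, and the second part supplies $N=1,7,8,12,13,18$. Direct expansion gives $K_1=1+q^2+\cdots$ and $K_2=q+q^4+q^5+q^7+\cdots$. Hence the zeros with $n\equiv2\pmod3$ are $n=14$ and $n=8,26,35,62$.
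\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:6}]
Partial fractions give $\RB(z)=\frac{1-z}{1+z}\bigl(1+2z\,h(z;q)\bigr)$. With \eqref{eq:hh} at $y=\zeta_6$ this yields
\[
3\RB(\zeta_6)+\RB(\zeta_3)=4\psi(q)^2/J_6.
\]
Let $\alpha(q)=\sum_{k\in\Z}q^{k(3k-1)/2}=J_2J_3^2/(J_1J_6)$ and $\beta(q)=\psi(q^3)$. Then $\psi(q)=\alpha(q^3)+q\beta(q^3)$. In the notation of the last proof, $W=\alpha^2/J_2$, $Q=\alpha\beta/J_2$, and $P=\beta^2/J_2$. So the components of the $3$-dissection of $\RB(\zeta_6)$ are $\alpha^2/J_2$, $2\alpha\beta/J_2$, and $2G$.

The products give $E(\zeta_6)=J_3^2/J_6$ and $\CB(\zeta_6)=\psi(q)J_3/J_6$. By \eqref{eq:RCE}, the components of $\SB_2(\zeta_6,q)$ are
\[
\frac{(\alpha-J_1)^2}{2J_2},\qquad\frac{\beta(\alpha-J_1)}{J_2},\qquad G.
\]
The pentagonal number theorem gives $\alpha-J_1\succeq2q+2q^2$. Since $1/J_2\succeq1/(1-q^2)$, the theorem follows.
\end{proof}

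\section{Proof of Theorem \ref{thm:large}}

It suffices to treat $X=1,2$. Put
\[
F(A)=\cosh(2\sqrt{nA})=\sum_{k\ge0}\frac{(4nA)^k}{(2k)!},\qquad A_k=\frac{\pi^2}4-\pi\theta+\frac{k\theta^2}2\quad(k=0,1,2),
\]
and
\[
M_1=F(A_2)-F(A_0),\qquad M_2=F(A_2)-2\cos(\theta/2)F(A_1)+F(A_0).
\]

\begin{proposition}\label{prop:asy}
If $n\ge40$, $2\pi/15\le\theta\le2\pi/7$, and $X\in\{1,2\}$, then
\[
\left|\sin\theta\;s_X(e^{i\theta},n)-\frac{M_X}{2\sqrt n}\right|\le7n^{1/16}e^{\pi\sqrt n/5}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda(q)$ be $\sin\theta$ times the series \eqref{eq:Lambert} at $z=e^{i\theta}$. Set
\[
\sigma=\frac\pi{10\sqrt n}<\frac1{20},\qquad\kappa=n\sigma=\frac{\pi^2}{100\sigma}>1.98.
\]
Then $\sin\theta\,s_X(e^{i\theta},n)$ is the mean of $q^{-n}\Lambda(q)/\phi(-q)$ over the circle $|q|=e^{-\sigma}$, on which $|q^{-n}|=e^\kappa$.

For $d=1,3$ and $\xi$ a primitive $d$-th root of unity, the \emph{major arc} at $\xi$ consists of the points $q=\xi e^{-w}$ with $\Re w=\sigma$ and $|w|\le5\sigma/d$. The arc at $1$ has normalized length less than $1.56\sigma$. The other two together have normalized length less than $0.85\sigma$. We write $\rho=\Re(1/w)$, so that on a major arc
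\[
4d^2\kappa/\pi^2\le\rho\le1/\sigma.
\]
The rest of the circle forms the \emph{minor arcs}.

\smallskip
\emph{Step 1: the denominator.} Write $q=e^{2\pi i\tau}$. Take a matrix in $SL_2(\Z)$ with lower left entry $d\ge0$, and let $Y$ be the imaginary part of the image of $\tau$. The transformation law of $\phi(-q)=\eta(\tau)^2/\eta(2\tau)$ gives
\begin{equation}\label{eq:phi}
\left(\frac\sigma{2\pi}\right)^{1/4}|\phi(-q)|=
\begin{cases}
Y^{1/4}|\phi(q')|\quad\text{with }|q'|=e^{-2\pi Y},&d\text{ even},\\
\sqrt2\,Y^{1/4}e^{-\pi Y/8}|\psi(q')|\quad\text{with }|q'|=e^{-\pi Y},&d\text{ odd}.
\end{cases}
\end{equation}
For $d\ge1$ we have $Y=2\pi\rho/d^2$, where $q=\xi e^{-w}$ and $\xi$ is the primitive $d$-th root of unity determined by the matrix. On a major arc we therefore have
\begin{equation}\label{eq:phimajor}
\frac1{|\phi(-q)|}\le1.001\,\frac{\sqrt{d|w|}}{2\sqrt\pi}\,e^{\pi^2\rho/(4d^2)}.
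\end{equation}

On the minor arcs choose the matrix so that $Y\ge\sqrt3/2$. If $d$ is even, the right side of \eqref{eq:phi} exceeds $0.95$. If $d$ is odd, then $|\psi(q')|>0.93$ and $Y\le2\pi/(25\sigma)=8\kappa/\pi$. The function $Y^{-1/4}e^{\pi Y/8}$ increases for $Y\ge\sqrt3/2$. In both cases we obtain
\begin{equation}\label{eq:phiminor}
1/|\phi(-q)|\le0.68\sqrt\sigma\,e^\kappa.
\end{equation}

\smallskip
\emph{Step 2: the minor arcs.} For $0<r<1$, the mean of $|1-re^{i\omega}|^{-1}$ over $\omega$ is the reciprocal of the arithmetic-geometric mean of $1$ and $\sqrt{1-r^2}$. It is therefore at most $(1-r^2)^{-1/4}$. So for any real $\omega_0$, the mean modulus on our circle of $\sum_{k\ge0}\sin(k\theta+\omega_0)q^{\ell k}$ is at most $e^{\sigma\ell/2}(2\sigma\ell)^{-1/4}$. The same holds for $1/(1+q^\ell)$. Also, for $c>0$,
\[
\sum_{\ell\ge1}e^{-c\sigma\ell^2}(2\sigma\ell)^{-1/4}\le2^{-5/4}\Gamma(\tfrac38)\,c^{-3/8}\sigma^{-5/8}<c^{-3/8}\sigma^{-5/8}.
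\]
Now expand $g_X(\ell)$ in $\Lambda=\sum_{\ell,k\ge1}(-1)^{\ell-1}g_X(\ell)q^{\ell k}\sin k\theta$, and bound the mean modulus of each piece.
\begin{itemize}
\item The term $q^{\ell^2}$ contributes at most $\sigma^{-5/8}$.
\item Each of the terms $q^{\ell(\ell\pm1)/2}$ contributes at most $2^{3/8}\sigma^{-5/8}$.
\item For the term $1$, the ranges $k>\ell$ and $k<\ell$ contribute at most $\sigma^{-5/8}$ each; in the second range we sum over $\ell$ first. By Parseval's identity, the diagonal $k=\ell$ contributes at most $(\pi/(8\sigma))^{1/4}$.
\end{itemize}
Thus the mean of $|\Lambda|$ is at most $5.9\sigma^{-5/8}$. By \eqref{eq:phiminor}, the minor arcs contribute at most
\begin{equation}\label{eq:err1}
4.012\,\sigma^{-1/8}e^{2\kappa}\le4.64\,n^{1/16}e^{2\kappa}.
\end{equation}

\smallskip
\emph{Step 3: the numerator on a major arc.} Since $g_X$ is even and $g_X(0)=0$,
\[
\Lambda=-\frac12\sum_{\ell\in\Z}(-1)^\ell g_X(\ell)\frac{\sin\theta}{q^\ell+q^{-\ell}-2\cos\theta}.
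\]
Fix a residue class $\ell\equiv b\pmod d$. On this class the powers of $\xi$ that occur are constant. Replacing $\ell$ by a complex variable $u$ in the powers of $e^{-w}$, we extend $g_X(\ell)$ to an entire function $g(u)$. The fraction extends in the same way to
\[
\Delta(u)=\frac{\sin\theta}{\xi^be^{-uw}+\xi^{-b}e^{uw}-2\cos\theta}.
\]
Let $\vartheta=\pi/2$ if $d=1$, and $\vartheta=\pi/10$ if $d=3$. We apply the residue theorem to
\[
\frac{\pi\,g(u)\Delta(u)}{d\sin(\pi(u-b)/d)}
\]
in the strip $|\Im u|\le\vartheta\rho$, where this function decays exponentially at both ends. The poles of $\Delta$ are the points $i\omega/w$ with $e^{i\omega}=\xi^be^{\pm i\theta}$, and such a point has imaginary part $\omega\rho$. For $d=3$ none lies in the strip. For $d=1$ only $\pm i\theta/w$ do. Hence
\begin{equation}\label{eq:Lam}
\Lambda=\frac{\pi\,T_X(w)}{2w\sinh(\pi\theta/w)}+\mathcal E\quad(d=1),\qquad\Lambda=\mathcal E\quad(d=3),
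\end{equation}
where
\[
T_1(w)=e^{\theta^2/w}-1,\qquad T_2(w)=e^{\theta^2/w}-2\cos(\theta/2)e^{\theta^2/(2w)}+1.
\]
The term $\mathcal E$ comes from the boundary lines $u=\pm i\vartheta/w+v$ with $v$ real. Taking maxima over these lines and over $b$, we have
\[
|\mathcal E|\le\frac{\max|g|\cdot\max\int|\Delta|\,dv}{2\sinh(\pi\vartheta\rho/d)}.
\]

On these lines $|e^{-wu^2}|=e^{\vartheta^2\rho-\sigma v^2}$ and $|e^{\pm wu}|=e^{\pm\sigma v}$. Since $\vartheta^2\rho\ge0.36\kappa$, it follows that
\[
|g|\le e^{\sigma/4}\bigl(1+e^{\vartheta^2\rho/2}\bigr)^2\le3e^{\vartheta^2\rho}.
\]
To bound $\Delta$, note that for real $\omega$
\[
\left|2\sinh\frac{i\omega+vw}2\right|^2\ge\sigma^2v^2+4\sin^2\frac{\omega+v\Im w}2,\qquad
2\left|\sin\frac\omega2\right|\le2\left|\sin\frac{\omega+v\Im w}2\right|+|v\Im w|.
\]
By the Cauchy--Schwarz inequality, $|2\sinh\frac{i\omega+vw}2|\ge\max(\sigma|v|,\lambda)$, where $\lambda=2|\sin(\omega/2)|\sigma/|w|$. The integral over $v$ of the inverse square of this bound is $4/(\sigma\lambda)$. The denominator of $\Delta$ is a product of two such factors, so Cauchy--Schwarz gives
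\[
\int|\Delta|\,dv\le\frac{4\gamma|w|}{\sigma^2},\qquad\gamma=\max_{k\in\Z}\frac{\sin\theta}{|2\cos\theta-2\cos(\vartheta+2\pi k/d)|^{1/2}}.
\]
For $d=1$ we have $\gamma\le0.71$. For $d=3$ we have $\gamma\le1.5$. Indeed, the terms with $3\nmid k$ are less than $1$. The square of the remaining term is convex in $\cos\theta$, so it suffices to check the two endpoints.

Finally, $1/(2\sinh(\pi\vartheta\rho/d))\le1.01e^{-\pi\vartheta\rho/d}$. Combining these bounds with \eqref{eq:phimajor} and $|w|\le5\sigma/d$, we get
\[
\left|\frac{\mathcal E}{\phi(-q)}\right|\le\frac{38.3\,\gamma}{d\sqrt\sigma}\,e^{(\pi/(2d)-\vartheta)^2\rho}.
\]
The exponential is $1$ for $d=1$ and at most $e^{4\kappa/9}$ for $d=3$. So the total contribution of $\mathcal E$ is at most
\begin{equation}\label{eq:err2}
e^\kappa\sqrt\sigma\,(42.5+16.4e^{4\kappa/9})\le2.54\,e^{2\kappa}.
\end{equation}

\smallskip
\emph{Step 4: the main term.} On the arc at $1$ we have $\phi(-q)=2\sqrt{\pi/w}\,e^{-\pi^2/(4w)}\psi(e^{-2\pi^2/w})$. So the first term in \eqref{eq:Lam}, divided by $\phi(-q)$, is
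\[
\frac{\sqrt\pi}{2\sqrt w}\,T_X(w)e^{A_0/w}\cdot\frac1{(1-e^{-2\pi\theta/w})\,\psi(e^{-2\pi^2/w})}.
\]
Since $2\pi\theta\rho\ge16\kappa/15$, the last factor differs from $1$ by at most $1.2e^{-2\pi\theta\rho}$. Also $|T_X|\le4e^{\theta^2\rho}$ and $A_2-2\pi\theta<0$. Replacing the last factor by $1$ therefore costs at most
\begin{equation}\label{eq:err3}
6.8\sqrt\sigma\,e^\kappa\le0.22\,e^{2\kappa}.
\end{equation}

What remains is a combination of the integrals
\[
\frac1{2\pi i}\int\frac{\sqrt\pi}{2\sqrt w}\,e^{A_k/w+nw}\,dw
\]
from $\sigma-i\sqrt{24}\,\sigma$ to $\sigma+i\sqrt{24}\,\sigma$. The absolute values of the coefficients sum to at most $4$. Extend the path by two horizontal rays going to $-\infty$. By Hankel's formula, the extended integral is $F(A_k)/(2\sqrt n)$. On the rays we have $-1/(2\sqrt{24}\,\sigma)\le\Re(1/w)\le1/(25\sigma)$. Since $-\pi^2/28\le A_k\le\pi^2/4$, this gives $|e^{A_k/w}|\le e^\kappa$. So the rays contribute at most
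\begin{equation}\label{eq:err4}
\frac{0.51}{n\sqrt\sigma}\,e^{2\kappa}\le0.06\,e^{2\kappa}.
\end{equation}
The errors \eqref{eq:err1} and \eqref{eq:err2}--\eqref{eq:err4} add up to $(4.64n^{1/16}+2.82)e^{2\kappa}$. For $n\ge40$ this is less than $7n^{1/16}e^{\pi\sqrt n/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Proposition \ref{prop:asy} it is enough to show that $M_X>14n^{9/16}e^{\pi\sqrt n/5}$.

First let $2\pi/15\le\theta\le\pi/4$ and $n\ge40$. Then $0\le A_0\le A_1\le A_2$. Put $y=(\pi-2\theta)\sqrt n$ and $\epsilon=2\theta^2/(\pi-2\theta)^2\le1/2$. We have
\[
M_X\ge F(A_2)-2F(A_1)+F(A_0)=\sum_{k\ge0}b_k\frac{y^{2k}}{(2k)!},\qquad b_k=1-2(1-\epsilon)^k+(1-2\epsilon)^k.
\]
The sequence $b_k$ is nondecreasing, with $b_0=0$ and $b_4=12\epsilon^2-24\epsilon^3+14\epsilon^4\ge3.5\epsilon^2$. As $y>9.93$, we have $\sum_{k\ge4}y^{2k}/(2k)!\ge0.41e^y$. Thus $M_X\ge1.4\epsilon^2e^y$.

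The function $\epsilon^2e^y$ is log-concave in $\theta$ on our interval. Its value at $\pi/4$ is $\frac14e^{\pi\sqrt n/2}$, and its value at $2\pi/15$ is the larger number $(8/121)^2e^{11\pi\sqrt n/15}$. Hence $M_X\ge0.35e^{\pi\sqrt n/2}$. It remains to check that $e^{3\pi\sqrt n/10}>40n^{9/16}$. At $n=40$ the left side exceeds $387$ and the right side is less than $319$, and their ratio increases with $n$.

Now let $\theta=2\pi/7$ and $n\ge64$. Then $A_2=(3\pi/14)^2$, $A_1=(\pi/14)^2$, and $A_0<0$. So
\[
M_X\ge\cosh(3\pi\sqrt n/7)-2\cosh(\pi\sqrt n/7)-1\ge0.49e^{3\pi\sqrt n/7}.
\]
It remains to check that $e^{8\pi\sqrt n/35}>28.6n^{9/16}$. At $n=64$ the left side exceeds $312$ and the right side is less than $297$, and again the ratio increases.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}

This is a finite calculation in integers. Given a sequence $(u_k)$ and $X\in\{1,2\}$, define $c(n)$ and $a(n)$ by
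\[
\sum_{n\ge1}c(n)q^n=\sum_{\ell,k\ge1}(-1)^{\ell-1}g_X(\ell)u_kq^{\ell k}=\phi(-q)\sum_{n\ge1}a(n)q^n.
\]
Thus $c(n)$ is a short sum over divisors, and
\begin{equation}\label{eq:rec}
a(n)=c(n)+2\bigl(a(n-1)-a(n-4)+a(n-9)-\cdots\bigr).
\end{equation}
By \eqref{eq:Lambert}, the choice $u_k=k$ gives $a(n)=\spt_X(n)$. Taking $u_k=1$ for odd $k$ and $u_k=0$ for even $k$ gives $a(n)=N_X(0,n)$. Finally, take $u_k=1$ for $k\equiv1,2\pmod t$, $u_k=-1$ for $k\equiv-1,-2\pmod t$, and $u_k=0$ otherwise. Multiplying \eqref{eq:Lambert} by $z-z^{-1}$ shows that $a(n)$ is then
\[
D_X(t,n):=N_X(0,t,n)+N_X(1,t,n)-N_X(2,t,n)-N_X(3,t,n).
\]
In each case the value for $X=0$ is the sum of the values for $X=1$ and $X=2$. Equidistribution modulo $t$ forces $D_X(t,n)=0$.

\subsection{The modulus $7$}
For $n=1,\dots,63$, the recurrence \eqref{eq:rec} gives these values of $D_1(7,n)$:
\begin{quote}\small
1, 1, 2, 2, 2, 3, 4, 4, 5, 6, 7, 7, 9, 10, 12, 14, 16, 18, 20, 23, 26, 30, 33, 38, 42, 46, 53, 58, 66, 73, 82, 90, 99, 111, 122, 135, 149, 164, 180, 197, 217, 238, 262, 286, 314, 343, 372, 408, 444, 484, 527, 574, 623, 675, 735, 796, 864, 936, 1014, 1096, 1184, 1281, 1384.
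\end{quote}
The values of $D_2(7,n)$ are:
\begin{quote}\small
0, 1, 0, 2, 1, 2, 2, 3, 5, 4, 6, 7, 9, 9, 11, 14, 14, 18, 19, 23, 25, 29, 33, 36, 42, 46, 52, 58, 64, 73, 80, 90, 98, 110, 121, 133, 149, 162, 180, 196, 217, 236, 260, 286, 310, 342, 371, 407, 442, 482, 527, 570, 622, 674, 734, 794, 861, 936, 1008, 1096, 1183, 1280, 1380.
\end{quote}
All are positive, except those belonging to the two empty sets. This proves the theorem for $t=7$.

\subsection{The moduli $t\ge8$}
Suppose that $n\le39$ and that the nonempty set $\mathcal M_X(n)$ is equidistributed modulo $t\ge8$. Then
\begin{equation}\label{eq:nec}
t\mid\spt_X(n)\qquad\text{and}\qquad t\,N_X(0,n)\le\spt_X(n).
\end{equation}
The recurrence gives the following table, in which $N_X$ stands for $N_X(0,n)$.
{\scriptsize\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{r|rrrr||r|rrrr||r|rrrr}
n&\spt_1&N_1&\spt_2&N_2&n&\spt_1&N_1&\spt_2&N_2&n&\spt_1&N_1&\spt_2&N_2\\\hline
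1&1&1&0&0&14&1352&146&132&22&27&94104&7276&6672&792\\
2&2&0&1&1&15&1980&208&180&30&28&124676&9462&8700&1012\\
3&6&2&0&0&16&2852&290&261&41&29&164412&12252&11278&1288\\
4&10&2&3&1&17&4072&400&356&54&30&215880&15810&14580&1636\\
5&20&4&2&0&18&5766&550&495&73&31&282234&20326&18762&2070\\
6&36&6&6&2&19&8082&750&672&96&32&367496&26034&24083&2611\\
7&62&10&6&2&20&11240&1014&922&128&33&476712&33244&30780&3284\\
8&100&14&15&3&21&15528&1368&1236&168&34&616072&42310&39228&4120\\
9&165&23&18&4&22&21284&1830&1662&220&35&793380&53680&49824&5154\\
10&260&34&30&6&23&28986&2434&2210&286&36&1018290&67912&63117&6433\\
11&402&50&40&8&24&39240&3224&2946&372&37&1302676&85668&79698&8008\\
12&612&72&66&12&25&52805&4249&3882&480&38&1661292&107766&100370&9944\\
13&916&104&90&16&26&70668&5570&5106&618&39&2112312&135216&126048&12320
\end{array}
\]}%
With \eqref{eq:nec}, the table shows that $t\le15$, and that $t\le10$ if $X=2$. The set is also equidistributed modulo every divisor of $t$, so Theorems \ref{thm:2}--\ref{thm:5} restrict $n$ further. Exactly fourteen triples $(X,t,n)$ satisfy all of these conditions. For thirteen of them, \eqref{eq:rec} gives
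\begin{align*}
&D_0(9,15)=58,&&D_0(9,33)=1193,&&D_0(11,22)=381,&&D_0(11,23)=466,\\
&D_1(9,15)=38,&&D_1(9,24)=185,&&D_1(9,27)=294,&&D_1(9,33)=699,\\
&D_2(9,33)=494,&&D_2(9,35)=661,&&D_2(9,36)=762,\\
&D_2(8,27)=120,&&D_2(8,35)=344.
\end{align*}
The last triple is $(1,13,36)$. There $c(36)=-3$, so $D_1(13,36)$ is odd by \eqref{eq:rec}. None of the fourteen values is zero, which is a contradiction. This completes the proof of Theorem \ref{thm:small}, and with it the proof of Theorem \ref{thm:main}. \qed

\section{Remarks}

Theorem \ref{thm:2} completes the description modulo $4$ begun in \cite{GJS}. That paper evaluates $N_X(0,4,n)-N_X(2,4,n)$, and $N_X(1,4,n)=N_X(3,4,n)$ by symmetry. The missing comparison is
\[
N_X(0,4,n)+N_X(2,4,n)-2N_X(1,4,n)=s_X(-1,n),
\]
which Theorem \ref{thm:2} expresses through class numbers.

The proof of Theorem \ref{thm:3} determines signs as well as zeros. For example, $N_2(0,3,n)>N_2(1,3,n)$ whenever $n\equiv2\pmod9$. The reverse strict inequality holds whenever $n\equiv5,8\pmod9$, apart from $n=8,14,26,35,62$.

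Garvan and Jennings-Shaffer also define an spt-crank, in terms of weighted vector partitions, for partitions without repeated odd parts. It is not part of their theorem on marked overpartitions, and we have not treated it here.

\end{document}
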